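\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Po}{{\cal P}}
\newcommand{\W}{{\cal W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Vacant percolation for Poisson cylinders with random radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Poisson cylinder process is obtained by thickening each member of a
stationary Poisson process of $k$-dimensional flats in $\R^d$ by an
independent random radius. For $k \leq d-2$ we show that the vacant region
percolates at some positive intensity if and only if the radius has a finite
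moment of order $d-k$. We also show that at low intensity the vacant region
of the fractal cylinder process has an unbounded component. This settles the
three-dimensional case left open by Broman, Elias, Mussini and Tykesson.
\end{abstract}

\section{Introduction}
\label{secintro}

Poisson cylinder processes are among the standard random sets of stochastic
geometry \cite{SW}. One starts from a Poisson process of lines, or of flats
of higher dimension, and surrounds each of them by a tube. The tubes are
unbounded, so their union has dependence of infinite range, and it is not
obvious that its complement, the {\em vacant region}, can percolate at any
positive intensity.

This is known to happen for lines when all tubes have the same radius
\cite{TW,HST}. For flats of dimension zero, that is for balls, the radius
distributions for which it happens have been characterized
\cite{Penrose,ATT}. Here we characterize them for all flats of codimension at
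least two. We also treat the scale-invariant version of the model, for which
the question was left open in three dimensions \cite{BEMT}.

The model is as follows. Fix integers $d \geq 2$ and $0 \leq k \leq d-2$. A
{\em $k$-flat} is a $k$-dimensional affine subspace of $\R^d$. Given a
probability measure $\Theta$ on the $k$-dimensional linear subspaces, define
a translation-invariant measure on $k$-flats by
$$
\Lambda(A) := \int \int_{F^\perp} {\bf 1}\{F+y \in A\} \, dy \, \Theta(dF).
$$
The {\em isotropic case} is the one where $\Theta$ is invariant under
rotations. Writing $\omega_j$ for the volume of the unit ball in $\R^j$, we
have for all $x \in \R^d$ and $r \geq 0$ that
\begin{equation}
\label{hit}
\Lambda(\{E : \dist(x,E) \leq r\}) = \omega_{d-k} r^{d-k}.
\end{equation}
Let $\rho$ be a nonnegative random variable with law $\mu$, where
$\mu(\{0\})<1$. For $\lambda >0$, take a Poisson process of pairs $(E,r)$
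with intensity measure $\lambda \Lambda \otimes \mu$, and attach to each pair
the {\em cylinder} $\{x : \dist(x,E) \leq r\}$. Let $V_\lambda$ be the
complement of the union of these cylinders. A set {\em percolates} if it has
an unbounded connected component. With $\sup \emptyset := 0$, put
$$
\lambda_c^* := \sup\{\lambda>0 : \Pr[V_\lambda \mbox{ percolates}] >0\}.
$$
By (\ref{hit}), the expected number of cylinders containing a given ball of
radius $t$ is $\lambda \omega_{d-k} \E[\max(\rho-t,0)^{d-k}]$. Thus if
$\E[\rho^{d-k}] = \infty$, then $V_\lambda$ is almost surely empty for every
$\lambda$, and $\lambda_c^*=0$. In the other direction, two cases are known.

\begin{theo}
\label{thknown}
{\rm (i) \cite{Penrose,ATT}} If $k=0$ and $\E[\rho^d]<\infty$, then
$\lambda_c^*>0$.

{\rm (ii) \cite{TW,HST}} In the isotropic case with $k=1$, $d \geq 3$ and
$\rho$ constant, $0< \lambda_c^* < \infty$.
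\end{theo}

In part (ii), Tykesson and Windisch \cite{TW} proved finiteness, and
positivity for $d \geq 4$. They also showed that for $d=3$ the vacant region
never percolates within a fixed plane. Positivity for $d=3$ is due to
Hil\'ario, Sidoravicius and Teixeira \cite{HST}. Our first result contains
both parts.

\begin{theo}
\label{thmain}
There is a constant $c_d>0$, depending only on $d$, such that $V_\lambda$
percolates almost surely whenever $\lambda \E[\rho^{d-k}] < c_d$. Hence
$\lambda_c^*>0$ if and only if $\E[\rho^{d-k}]<\infty$. In the isotropic case
we also have $\lambda_c^*<\infty$.
\end{theo}

To our knowledge this criterion is new for every $k \geq 1$, and for
isotropic flats with $k \geq 2$ the positivity of $\lambda_c^*$ is new even
when $\rho$ is constant. The restriction $k \leq d-2$ cannot be dropped,
because an isotropic Poisson process of hyperplanes cuts space into bounded
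cells \cite{SW}.

The {\em fractal cylinder process} is obtained on replacing $\mu$ by the
infinite measure $r^{-(d-k)-1} \, dr$ on $(0,1]$. Denote its vacant region by
$V'_\lambda$. It was introduced, for isotropic lines, by Broman, Elias,
Mussini and Tykesson \cite{BEMT}. They proved that for $d \geq 4$ and small
$\lambda$ the vacant region has components with more than one point. For
$d=3$ they proved that its intersection with a fixed plane is totally
disconnected for every $\lambda$, and left open whether the vacant region
itself is always totally disconnected. It is not.

\begin{theo}
\label{thfractal}
If $\lambda < c_d$ then $V'_\lambda$ percolates almost surely. In particular
this holds for isotropic lines in $\R^3$.
\end{theo}

(The cylinders in \cite{BEMT} are open, which only enlarges the vacant
region.)

We deduce these results from a statement that needs no stationarity. Call a
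$(d-2)$-flat an {\em axis}. Let $\nu$ be a $\sigma$-finite measure on a space
$\X$, whose elements we call {\em obstacles}. Suppose each $w \in \X$ comes
with a closed set $K(w) \subset \R^d$, an axis $E(w)$ and a number $r(w)>0$
such that
\begin{equation}
\label{thin}
K(w) \subset \{x : \dist(x,E(w)) \leq r(w)\}.
\end{equation}
We assume that $r(\cdot)$ is measurable, and that
$\{w: K(w) \cap C \neq \emptyset\}$ is measurable for each compact $C$. Let
$B(x,t)$ be the closed Euclidean ball with centre $x$ and radius $t$, and for
$j \in \Z$ set
$$
g(j) := \sup_{x \in \R^d} \nu(\{w : 2^{j-1} < r(w) \leq 2^j, \
K(w) \cap B(x,2^j) \neq \emptyset\}).
$$
Let $\Po$ be a Poisson process on $\X$ with intensity measure $\nu$, and put
$V := \R^d \setminus \bigcup_{w \in \Po} K(w)$.

\begin{theo}
\label{thgen}
There is a constant $\eps_d>0$, depending only on $d$, such that if
\begin{equation}
\label{hyp}
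\sup_{j \in \Z} g(j) \leq \eps_d \qquad \mbox{and} \qquad
\sum_{j \geq 1} g(j) < \infty,
\end{equation}
then $V$ percolates almost surely.
\end{theo}

We prove Theorem \ref{thgen} in Sections \ref{secprep} and \ref{secgen}. The
percolation statements of Theorems \ref{thmain} and \ref{thfractal} are
derived in Section \ref{secappl}, and the finiteness of $\lambda_c^*$ in
Section \ref{secfinite}. Theorem \ref{thknown} is not used.

Among related work, Alves and Teixeira \cite{AT} prove a decoupling
inequality for cylinders of fixed radius. Lattice models in which lines or
higher-dimensional flats parallel to the coordinate directions are removed
are studied in \cite{HS,AHLS}. Balls centred at Poisson points on Poisson
lines are studied in \cite{Cox}; the moment question raised there concerns
the occupied region, and we do not address it.

Our method is built on that of Penrose \cite{Penrose}, which develops an idea
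of Gou\'er\'e \cite{Gouere}. At the $n$th of a geometric sequence of
length-scales, a local crossing is controlled by a quantity $f(n)$ satisfying
$f(n) \leq h(n) + C f(n-1)^2$, where $h(n)$ accounts for the grains of that
scale. Summability of $h$ passes to $f$, and vacant crossings of a sequence
of nested strips then join up. Each large grain is charged to its own scale
only, and this is what gives the optimal moment condition.

For balls, the square in the recursion comes from the independence of
well-separated boxes. For cylinders it is lost, since two boxes whose
distance is comparable to their size share a positive proportion of the
cylinders that meet them. The proofs in \cite{TW,HST} get round this with
scales that grow faster than geometrically, but those are too sparse when
radii of all sizes are present.

We recover the square in two steps. First we place the strips on a surface in
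which every connected set, at every scale, is mostly far from any given axis
(Lemma \ref{lemsurface}). The use of a rough surface is due to \cite{HST},
where the surface is periodic and is rough on the scale of the common radius.
Ours is a lacunary series, in the manner of Weierstrass and of Assouad
\cite{Assouad}. Second, we show that an occupied crossing on this surface
produces a binary tree of {\em distinct} obstacles (Lemma \ref{lemcert}).
Disjointness then takes the place of independence, as in the inequality of
van den Berg and Kesten \cite{BK}. The tree is chosen at random so that no
one obstacle is likely to be used, a device akin to the spread measures of
\cite{FKNP}.

We write $|\cdot|$ for the Euclidean norm on $\R^d$ and $\|\cdot\|$ for the
maximum norm. Diameters of subsets of $\R^2$ are taken in the maximum norm.
The origin is denoted by $o$, and the number of elements of $A$ by $\#A$.

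\section{Preparation for the proof}
\label{secprep}

All constants in this section depend only on $d$. We set
$$
m := 16d, \qquad N := m^2, \qquad D := N+1, \qquad R := D+2.
$$
We begin with a map that has the required property at a single scale.

\begin{lemm}
\label{lemone}
There exist $\eta \in (0,1)$ and $\varphi: \R^2 \to \R^d$ with
\begin{equation}
\label{lip}
|\varphi(u)-\varphi(v)| \leq 3 \min(1,\|u-v\|), \qquad u,v \in \R^2,
\end{equation}
such that the following holds. Every connected $\Gamma \subset \R^2$ with
$\diam \Gamma \geq D$ has a finite non-empty subset $A$ such that, for every
axis $E$,
$$
\#\{u \in A : \dist(\varphi(u),E) \leq \eta\} \leq \#A/16.
$$
\end{lemm}
\begin{proof}
Choose $p_1,\ldots,p_N \in B(o,1)$ so that no $d+1$ of them lie in a
hyperplane. Any $d+1$ of them span a simplex of positive width. Hence there
is $\delta \in (0,1)$ such that at most $d$ of the points are within distance
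$\delta$ of any one hyperplane. Extend $(p_i)$ to $i \in \Z$ with period $N$.
Let $\gamma:\R \to \R^d$ satisfy $\gamma(i)=p_i$ and be affine on $[i,i+1]$
for each $i \in \Z$. Define
$$
\varphi(s,t) := \gamma(t) + (\delta/2) \gamma(s), \qquad \eta := \delta^2/2.
$$
Then (\ref{lip}) holds, since $|\gamma(s)-\gamma(t)| \leq 2\min(1,|s-t|)$.

Let $I$ and $J$ be the projections of $\Gamma$ on the first and second
coordinates. Both are intervals.

Suppose first that $J$ contains $m$ consecutive integers. For each of these
integers $i$, pick a point $u_i \in \Gamma$ with second coordinate $i$, and
let $A$ consist of these $m$ points. If $\dist(\varphi(u_i),E) \leq \eta$
then $\dist(p_i,E) \leq \delta/2+\eta \leq \delta$. As $E$ lies in a
hyperplane and $m \leq N$, this happens for at most $d = m/16$ values of $i$.

Otherwise $J$ is covered by at most $m$ intervals $[j,j+1]$ with $j \in \Z$.
Since $m<D$, the interval $I$ then has length at least $D$, and so contains
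$N$ consecutive integers. For each of these integers $i$, pick
$u_i = (i,t_i) \in \Gamma$, and let $A$ consist of these $N$ points. Fix $j$
and consider those $i$ for which $t_i \in [j,j+1]$. For them $\gamma(t_i)$
lies on the line $\ell_j$ through $p_j$ and $p_{j+1}$. Hence if
$\dist(\varphi(u_i),E) \leq \eta$, then $p_i$ is within distance $\delta$ of
the flat
$$
\{(2/\delta)(x-y) : x \in E, \ y \in \ell_j\}.
$$
This flat does not depend on $i$, and has dimension at most $(d-2)+1 = d-1$.
So there are at most $d$ such $i$ for each $j$, and at most $md = N/16$
altogether.
\end{proof}

Fix a positive integer $q$ such that $a := 2^q \geq 24R/\eta$, and put
$L := a^2$. Our surface is the map $\Phi:\R^2 \to \R^d$ given by
$$
\Phi(u) := \sum_{j \in \Z} a^j \left( \varphi(L^{-j}u) - \varphi(o) \right).
$$
By (\ref{lip}) the $j$th term has norm at most $3\min(a^j,a^{-j}\|u\|)$, so
the series converges locally uniformly and $\Phi$ is continuous. Also
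$\Phi(Lu) = a\Phi(u)$. We shall not need $\Phi$ to be injective.

\begin{lemm}
\label{lemsurface}
Let $n \in \Z$.

{\rm (a)} If $\|u-v\| \leq 2RL^n$ then $|\Phi(u)-\Phi(v)| \leq 4a^n$.

{\rm (b)} Every connected $\Gamma \subset \R^2$ with
$DL^n \leq \diam \Gamma \leq 2RL^n$ has a finite non-empty subset $A$ such
that, for every axis $E$,
$$
\#\{u \in A : \dist(\Phi(u),E) \leq 5a^{n-1}\} \leq \#A/16.
$$
\end{lemm}
\begin{proof}
Because $\Phi(Lu) = a\Phi(u)$, we may take $n=0$. If $\|u-v\| \leq 2R$, then
applying (\ref{lip}) to the terms with $j \neq 0$ gives
\begin{equation}
\label{approx}
|\Phi(u)-\Phi(v) - (\varphi(u)-\varphi(v))|
\leq 3 \sum_{j \leq -1} a^j + 6R \sum_{j \geq 1} a^{-j} \leq \frac{18R}{a}.
\end{equation}
The last bound is at most 1, so (a) follows from (\ref{lip}).

For (b), take $A$ from Lemma \ref{lemone} and fix $v \in \Gamma$. Given an
axis $E$, let $E'$ be the axis $E-\Phi(v)+\varphi(v)$. If $u \in A$ and
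$\dist(\Phi(u),E) \leq 5/a$, then by (\ref{approx}) we have
$\dist(\varphi(u),E') \leq (5+18R)/a \leq \eta$. This holds for at most
$\#A/16$ points of $A$.
\end{proof}

We now bring in the obstacles. By attaching an independent uniform mark to
each of them, we may assume that $\Po$ has no repeated points and regard it
as a subset of $\X$. Say that $w \in \X$ has {\em level} $n$ if
$a^{n-1} < r(w) \leq a^n$. For $n \in \Z$ and $z \in L^n\Z^2$, put
$$
Q_n(z) := \{u \in \R^2 : \|u-z\| \leq RL^n\}.
$$
We define, by induction on the number of elements, what it means for a finite
non-empty set $W \subset \X$ to be an {\em $(n,z)$-certificate}. It means
that one of the following holds.
\begin{itemize}
\item[(C1)] $W=\{w\}$, where $w$ has level $n$ and $K(w)$ meets
$\Phi(Q_n(z))$.
\item[(C2)] $W$ is the union of an $(n-1,z')$-certificate and an
$(n-1,z'')$-certificate that are {\em disjoint}, where
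$z',z'' \in L^{n-1}\Z^2$ and $Q_{n-1}(z') \cup Q_{n-1}(z'') \subset Q_n(z)$.
\end{itemize}
By induction, an $(n,z)$-certificate $W$ has these two properties.
\begin{itemize}
\item[(P1)] Each $w \in W$ has level at most $n$, and $K(w)$ meets
$\Phi(Q_n(z))$.
\item[(P2)] For each $j \geq 0$, at most $2^j$ members of $W$ have level
$n-j$.
\end{itemize}
Let $f(n)$ be the supremum, over $z \in L^n\Z^2$, of the expected number of
$(n,z)$-certificates contained in $\Po$.

\begin{lemm}
\label{lemsum}
There is a constant $\eps_d>0$ such that {\rm (\ref{hyp})} implies
$\sum_{n \geq 1} f(n) < \infty$.
\end{lemm}
\begin{proof}
Let $h(n)$ be the supremum over $z$ of the $\nu$-measure of the set of $w$ as
in (C1). By Lemma \ref{lemsurface}(a), the set $\Phi(Q_n(z))$ can be covered
by $C_1$ balls of radius $a^{n-1}$, for some constant $C_1$. Therefore
$$
h(n) \leq C_1 \sum_{j=q(n-1)+1}^{qn} g(j).
$$
Put $C_2 := (2RL+1)^4$, which bounds the number of pairs $(z',z'')$ in (C2),
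and take $\eps_d := 1/(4qC_1C_2)$. Under (\ref{hyp}) we then have
$H := \sup_n h(n) \leq 1/(4C_2)$ and $\sum_{n \geq 1} h(n) < \infty$.

For $\ell \in \Z$, define $f_\ell(n)$ like $f(n)$, but counting only those
certificates whose members all have level at least $\ell$. Then $f_\ell(n)=0$
for $n<\ell$.

We use the multivariate Mecke equation \cite[Chapter 4]{LP} in the following
form: the expected number of $i$-tuples of distinct points of $\Po$ lying in
a measurable subset of $\X^i$ is the $\nu^{\otimes i}$-measure of that
subset. Whether a set is a certificate depends only on the set itself. Hence,
for fixed $z',z''$, the expected number of ordered pairs of disjoint
certificates as in (C2) is the product of the two separate expectations. It
follows that
\begin{equation}
\label{recur}
f_\ell(n) \leq h(n) + C_2 f_\ell(n-1)^2.
\end{equation}
Since $H + C_2(2H)^2 \leq 2H$, induction on $n$ gives $f_\ell(n) \leq 2H$ for
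all $n$. Substituting this in (\ref{recur}) gives
$f_\ell(n) \leq h(n) + f_\ell(n-1)/2$.

Certificates are finite, so $f_\ell(n) \uparrow f(n)$ as $\ell \to -\infty$.
Thus $f(n) \leq 2H$ and $f(n) \leq h(n)+f(n-1)/2$ for all $n$. Summing, we
obtain $\sum_{n \geq 1} f(n) \leq 2H + 2\sum_{n \geq 1} h(n)$.
\end{proof}

It remains to relate certificates to crossings. An {\em $n$-square} is a set
$z+[0,L^n]^2$ with $z \in L^n\Z^2$. The {\em shadow} of an obstacle $w$ of
level $n$ is the union of all $n$-squares $T$ for which $\Phi(T)$ meets
$K(w)$. If $\Phi(u) \in K(w)$, then every $n$-square containing $u$ is part
of the shadow. Thus
\begin{equation}
\label{interior}
\Phi^{-1}(K(w)) \mbox{ lies in the interior of the shadow of } w.
\end{equation}

The next lemma concerns a fixed collection of obstacles. The probabilities in
it refer to an auxiliary random choice, and not to $\Po$.

\begin{lemm}
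\label{lemcert}
Let $\ell \in \Z$, and let $\W \subset \X$ consist of obstacles of level at
least $\ell$. Let $O_n$ be the union of the shadows of those members of $\W$
whose level is at most $n$. Suppose $z \in L^n\Z^2$, and $O_n$ contains a
path $\Gamma$ of diameter at least $DL^n$ that stays within distance
$(D+1)L^n$ of $z$. Then $\W$ contains an $(n,z)$-certificate.
\end{lemm}
\begin{proof}
We prove more, by induction on $n$: there is a random $(n,z)$-certificate
$W \subset \W$, taking finitely many values, such that
\begin{equation}
\label{spread}
\Pr[w \in W] \leq 4^{-j} \quad
\mbox{for all $j \geq 0$ and all $w$ of level $n-j$.}
\end{equation}
For $n<\ell$ the set $O_n$ is empty and there is nothing to prove. Assume
that the statement holds for $n-1$.

Suppose $\Gamma$ meets the shadow of some $w \in \W$ of level $n$. An
$n$-square meeting $\Gamma$ lies in $Q_n(z)$, since $R=D+2$. So $\{w\}$
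satisfies (C1), and we take $W=\{w\}$.

Otherwise $\Gamma \subset O_{n-1}$. Let $A \subset \Gamma$ be given by Lemma
\ref{lemsurface}(b). For each $u \in A$ choose $z_u \in L^{n-1}\Z^2$ with
$\|z_u-u\| \leq L^{n-1}$. Then $Q_{n-1}(z_u) \subset Q_n(z)$, because
$R+1 \leq L$. Some point of $\Gamma$ is at distance at least $DL^n/2$ from
$u$. Follow $\Gamma$ from $u$ towards that point, and stop on first reaching
distance $DL^{n-1}$ from $u$. The resulting path satisfies the hypothesis of
the lemma for $(n-1,z_u)$. Let $W_u$ be the random $(n-1,z_u)$-certificate
provided by the inductive hypothesis.

Choose $U$ uniformly from $A$, independently of the $W_u$, and put
$W' := W_U$. Let $w$ have level $n-1-j$, where $j \geq 0$. If $w$ can belong
to $W_u$, then by (P1) there exists $v \in Q_{n-1}(z_u)$ with
$\Phi(v) \in K(w)$. By Lemma \ref{lemsurface}(a) and (\ref{thin}),
$$
\dist(\Phi(u),E(w)) \leq 4a^{n-1} + r(w) \leq 5a^{n-1}.
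$$
By the choice of $A$, this holds for at most one sixteenth of the points
$u \in A$. Together with the inductive hypothesis, this gives
\begin{equation}
\label{gain}
\Pr[w \in W'] \leq 4^{-j}/16.
\end{equation}

Let $W''$ be an independent copy of $W'$. Conditioning on $W''$ and using
(P2) and (\ref{gain}), we find that
$$
\Pr[W' \cap W'' \neq \emptyset] \leq \sum_{j \geq 0} 2^j \, 4^{-j}/16 = 1/8.
$$
Now let $W$ have the conditional law of $W' \cup W''$ given that
$W' \cap W'' = \emptyset$. Then $W$ satisfies (C2). It has no member of level
$n$, and for $w$ of level $n-1-j$ we have by (\ref{gain}) that
$$
\Pr[w \in W] \leq (8/7) \cdot 2 \cdot 4^{-j}/16 \leq 4^{-(j+1)}.
$$
This is (\ref{spread}), and the induction is complete.
\end{proof}

\section{Proof of Theorem \ref{thgen}}
\label{secgen}

We use the nested strips of \cite{Penrose}, drawn in the domain of $\Phi$.
For $n \geq 1$, let $S_n \subset \R^2$ be the closed rectangle centred at $o$
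with sides of length $DL^n$ and $DL^{n+1}$, the longer sides being horizontal
for even $n$ and vertical for odd $n$. Then $S_n \subset S_{n+1}$, and the
two short sides of $S_n$ lie on the two long sides of $S_{n+1}$.

Let $H_n$ be the event that $\Po$ contains an $(n,z)$-certificate for some
$z \in L^n\Z^2$ within distance $L^n$ of $S_n$. There are at most $(DL+3)^2$
such $z$, so by Markov's inequality
\begin{equation}
\label{Hn}
\Pr[H_n] \leq (DL+3)^2 f(n).
\end{equation}

\begin{lemm}
\label{lemstrips}
Suppose that, for some $n_0 \geq 1$, none of the events $H_n$ with
$n \geq n_0$ occurs. Then $V$ percolates.
\end{lemm}
\begin{proof}
Fix $n \geq n_0$. Suppose that the shadow of some $w \in \Po$ of level $i>n$
meets $S_n$. An $i$-square meeting $S_n$ is within distance $(D/2+1)L^i$ of
$o$, and so lies in $Q_i(o)$. Hence $\{w\}$ is an $(i,o)$-certificate,
contrary to the non-occurrence of $H_i$. So only shadows of obstacles of
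level at most $n$ can meet $S_n$.

For $\ell \leq n$, let $O^\ell$ be the union of the shadows of those members
of $\Po$ whose level lies between $\ell$ and $n$. Suppose $O^\ell \cap S_n$
contains a path joining the two long sides of $S_n$. Let $u$ be its starting
point, and stop it on first reaching distance $DL^n$ from $u$. Choose
$z \in L^n\Z^2$ with $\|z-u\| \leq L^n$. By Lemma \ref{lemcert}, $\Po$
contains an $(n,z)$-certificate, contrary to the non-occurrence of $H_n$.
Thus no such path exists.

The set $O^\ell \cap S_n$ is a finite union of closed rectangles. By planar
duality, $S_n \setminus O^\ell$ therefore contains a path $\Gamma_n^\ell$
joining the two short sides of $S_n$. Let $\Gamma_n$ be a subsequential
limit of these paths in the Hausdorff metric, as $\ell \to -\infty$. It is a
compact connected subset of $S_n$ meeting both short sides. For each
$w \in \Po$, the path $\Gamma_n^\ell$ avoids the shadow of $w$ once $\ell$ is
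at most the level of $w$. Hence $\Gamma_n$ avoids the interior of that
shadow, and by (\ref{interior}) we have $\Phi(\Gamma_n) \subset V$.

The compact connected sets $\Gamma_n$ and $\Gamma_{n+1}$ join different pairs
of opposite sides of $S_{n+1}$, so they intersect. Consequently
$\bigcup_{n \geq n_0} \Phi(\Gamma_n)$ is a connected subset of $V$.

Finally, $\diam \Gamma_n = DL^{n+1}$. Applying Lemma \ref{lemsurface}(b) at
scale $n+1$, with an axis through $o$, we find a point $u \in \Gamma_n$ with
$|\Phi(u)| > 5a^n$. So this connected subset of $V$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgen}]
Take $\eps_d$ from Lemma \ref{lemsum}, and assume (\ref{hyp}). By that lemma
and (\ref{Hn}), we have $\sum_n \Pr[H_n] < \infty$. By the Borel--Cantelli
lemma, almost surely only finitely many of the $H_n$ occur, and Lemma
\ref{lemstrips} applies.
\end{proof}

\section{Percolation in Theorems \ref{thmain} and \ref{thfractal}}
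\label{secappl}

Set
$$
c_d := \eps_d \Big/ \max_{2 \leq i \leq d} (4^i \omega_i).
$$
In both models the obstacles are the pairs $w=(E,r)$, and $K(w)$ is the
corresponding cylinder. Since $k \leq d-2$, we may take $E(w)$ to be any axis
containing $E$. Then (\ref{thin}) holds for any choice of $r(w) \geq r$. If
$r(w) \leq 2^j$ and $K(w)$ meets $B(x,2^j)$, then $\dist(x,E) \leq 2^{j+1}$.

Suppose first that $\lambda \E[\rho^{d-k}] < c_d$. Choose $r_0>0$ so small
that $\tilde\rho := \max(\rho,r_0)$ satisfies
$\lambda \E[\tilde\rho^{\,d-k}] < c_d$, and put $r(w) := \max(r,r_0)$. By
(\ref{hit}),
\begin{align*}
\sum_{j \in \Z} g(j)
& \leq \lambda \omega_{d-k} \sum_{j \in \Z} 2^{(j+1)(d-k)}
\Pr[2^{j-1} < \tilde\rho \leq 2^j] \\
& \leq \lambda \omega_{d-k} 4^{d-k} \, \E[\tilde\rho^{\,d-k}] \leq \eps_d.
\end{align*}
Thus (\ref{hyp}) holds, and $V_\lambda$ percolates almost surely. Together
with the remark preceding Theorem \ref{thknown}, this proves the first two
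assertions of Theorem \ref{thmain}.

For the fractal process with $\lambda<c_d$, put $r(w) := r$. Then $g(j)=0$
for $j \geq 1$, while for $j \leq 0$ we have by (\ref{hit}) that
$$
g(j) \leq \lambda \omega_{d-k} 2^{(j+1)(d-k)}
\int_{2^{j-1}}^\infty r^{-(d-k)-1} \, dr
\leq \lambda \omega_{d-k} 4^{d-k} \leq \eps_d.
$$
Again (\ref{hyp}) holds, and Theorem \ref{thfractal} follows.

Theorem \ref{thgen} also applies to bounded grains. Consider a stationary
Boolean model of intensity $\lambda$ whose grains are solid ellipsoids with
random semi-axes $s_1 \geq \cdots \geq s_d>0$ and any law of orientation. Let
$E(w)$ be spanned by the $d-2$ longest axes of the grain, and let
$r(w) := s_{d-1}$. The $2s_{d-1}$-neighbourhood of the grain has volume at
most $6^d s_1 \cdots s_{d-2} s_{d-1}^2$, so
$$
\sum_{j \in \Z} g(j) \leq 6^d \lambda \, \E[s_1 \cdots s_{d-2} s_{d-1}^2].
$$
If this expectation is finite, the vacant region therefore percolates for
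small $\lambda$. For needles of fixed width in $\R^3$, a finite mean length
is enough.

\section{Finiteness of the critical value}
\label{secfinite}

We now prove the last assertion of Theorem \ref{thmain}. For lines it follows
from \cite{TW} by monotonicity. For general $k$ we use the tree embedding of
R\'ath \cite{Rath}.

Assume that $\Theta$ is rotation invariant. After rescaling, we may suppose
that $p := \Pr[\rho \geq 2\sqrt{d}] >0$. For $x \in \Z^d$, let $A_x$ be the
set of $k$-flats within distance $\sqrt{d}$ of $x$. Call $x$ {\em exposed} if
the process contains no pair $(E,r)$ with $E \in A_x$ and $r \geq 2\sqrt{d}$.
If $x$ is not exposed, the closed unit cube centred at $x$ is covered. So if
$V_\lambda$ percolates, there is an infinite self-avoiding path of exposed
sites whose steps have maximum norm 1. By stationarity, it suffices to show
for large $\lambda$ that almost surely no such path starts at $o$.

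By (\ref{hit}), $c := \Lambda(A_x)$ is positive and does not depend on $x$.
If a translate of the subspace $F$ lies in $A_x \cap A_y$, then the
projection of $x-y$ on $F^\perp$ has length at most $2\sqrt{d}$. By isotropy,
the probability of this is at most the probability that the first coordinate
of a uniform unit vector has modulus at most $2\sqrt{d}/|x-y|$. Hence there
is a constant $C_3$ such that
\begin{equation}
\label{pair}
\Lambda(A_x \cap A_y) \leq C_3/\|x-y\|, \qquad x \neq y.
\end{equation}
Fix an integer $b \geq 14$ with $2C_3/(b-2) \leq c/2$.

Suppose there is a path as above starting at $o$. For $j \geq 0$ and
$z \in b^j\Z^d$, say that $(j,z)$ is {\em visited} if the path has a site $x$
with $\|x-z\| \leq b^j/2$. In that case the path also has a site $y$ with
$\|y-x\| = b^j$. If $j \geq 1$, we may round $x$ and $y$ to nearest points
$z',z''$ of $b^{j-1}\Z^d$. This gives two visited {\em children} $(j-1,z')$
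and $(j-1,z'')$ with
\begin{equation}
\label{children}
\|z'-z\| \leq 2b^j, \qquad \|z''-z\| \leq 2b^j, \qquad
\|z'-z''\| \geq b^j-b^{j-1}.
\end{equation}
Starting from $(n,o)$, we obtain a binary tree of depth $n$ satisfying
(\ref{children}) at every internal node. Its leaves are sites of the path,
and so are exposed.

There are at most $(4b+1)^{2d2^n}$ trees rooted at $(n,o)$ that satisfy
(\ref{children}). Fix one of them. The leaves below a node $(j,z)$ are within
distance $3b^j$ of $z$. So two leaves whose last common ancestor is at height
$j$ are at distance at least $b^j - 7b^{j-1} \geq b^j/2$ from each other.
Each leaf has $2^{j-1}$ such partners. By (\ref{pair}) and the Bonferroni
inequality, the union of the sets $A_x$ over the leaves $x$ has
$\Lambda$-measure at least
$$
2^n \Big( c - \sum_{j \geq 1} 2^{j-1} \cdot 2C_3 b^{-j} \Big) \geq 2^{n-1}c.
$$
All the leaves are therefore exposed with probability at most
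$\exp(-\lambda p c 2^{n-1})$.

It follows that the probability that the path exists is at most
$$
(4b+1)^{2d2^n} \exp(-\lambda p c 2^{n-1})
$$
for every $n$. This tends to zero if $\lambda p c > 4d \log(4b+1)$. Hence
$\lambda_c^*<\infty$, which completes the proof of Theorem \ref{thmain}.

\end{document}
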